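\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=22mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\K{\mathbb K}
\def\vol{\mathrm{vol}}
\def\loc{\mathrm{loc}}
\def\inum{\sqrt{-1}}

\begin{document}
\title{Complete solutions and arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li--Mochizuki proved that the Hitchin equation of the cyclic Higgs bundle attached to a holomorphic $r$-differential has a unique complete solution, provided that the differential is non-zero or the surface is hyperbolic. Miyatake extended this to subharmonic weight functions $\varphi$. We remove the subharmonicity assumption. The weight may be any measurable function, or any $\sigma$-finite measure that vanishes on polar sets. We show that there is never more than one complete solution, and we give a necessary and sufficient condition for existence on every Riemann surface. The condition is local, and it holds whenever $e^{r\varphi}$ is locally integrable. We also prove that the complete solution depends continuously on the weight. For subharmonic weight functions, the solutions converge if and only if the weight functions converge in $L^1_\loc$.
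\end{abstract}

{\small\textbf{MSC---} 35J47, 31A05, 53C07}

\section{Introduction and main theorems}

Miyatake \cite{Miy4}, extending a theorem of Li--Mochizuki \cite{LM}, proved that the Hitchin equation of a cyclic Higgs bundle still has exactly one complete solution when the holomorphic differential is replaced by a subharmonic weight function. In this paper we determine all the weights for which this conclusion holds. We first recall the equation and the known results.

Let $X$ be a connected Riemann surface and $r\geq2$ an integer. Put $n=\lfloor r/2\rfloor$ and $\rho_j=(r+1-2j)/2$. Fix a square root of the canonical bundle $K_X$ and a smooth Hermitian metric $h_\ast$ on $K_X$. We consider diagonal metrics $h=(h_1,\dots,h_r)$ on $\K_r=\bigoplus_{j=1}^rK_X^{\rho_j}$, \emph{always normalized by $\det(h)=1$}. Such a metric defines metrics $H_j=h_j^{-1}\otimes h_{j+1}$ on $K_X^{-1}$ for $1\le j\le r-1$. It is called \emph{complete} if all of these are complete, and \emph{real} if $h_j=h_{r+1-j}^{-1}$ for all $j$. Given a function $\varphi$, put $H_0=H_r=h_r^{-1}\otimes h_1\otimes(e^{-\varphi}h_\ast)^{-r}$. The equation is
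\begin{equation}\label{eq}
\inum F_{h_j}+\vol(H_{j-1})-\vol(H_j)=0\qquad(j=1,\dots,r).
\end{equation}

For $\varphi=\frac1r\log|q|^2_{h_\ast}$ with $q\in H^0(K_X^r)$, this is the Hitchin equation of the cyclic Higgs bundle defined by $q$. It has a unique complete solution if $q\neq0$ or $X$ is hyperbolic. This is due to Wan, Wan--Au and Li \cite{Wan,WA,Li} for $r=2$, and to Li--Mochizuki \cite{LM} in general. If $q=0$ and $X$ is not hyperbolic, there is no solution at all \cite{LM}. Miyatake \cite{Miy2,Miy3} introduced \eqref{eq} for \emph{subharmonic weight functions}, that is, for $\varphi$ such that $e^{-\varphi}h_\ast$ has semipositive curvature. The paper \cite{Miy4} proves existence and uniqueness of the complete solution for this class. It also shows that the solution on $\C$ is mutually bounded near infinity with the complete solution outside a disc, and that on the plane and the disc the solutions converge along smooth decreasing approximations of $\varphi$.

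We call a Borel measure \emph{diffuse} if it vanishes on polar sets. A \emph{weight} is any $\sigma$-finite positive diffuse measure $\mu$ on $X$; it need not be locally finite. Equation \eqref{eq} associated with $\mu$ is defined by setting
\[
\vol(H_0)=\vol(H_r)=(h_r^{-1}\otimes h_1\otimes h_\ast^{1-r})\,\mu .
\]
Every measurable $\varphi:X\to[-\infty,\infty)$ gives a weight $\mu_\varphi=e^{r\varphi}\vol(h_\ast^{-1})$, for which we recover the previous equation. Solutions are understood in the sense of distributions (Section \ref{sol}). Measures that charge polar sets give no further solutions (Remark \ref{polar}).

We say that $\mu$ is \emph{admissible} if every point has a neighborhood $V$ with a subharmonic function $\psi\not\equiv-\infty$ such that
\begin{equation}\label{adm}
\inum\partial\bar\partial\psi\ \text{ is diffuse}\qquad\text{and}\qquad\int_Ve^\psi\,d\mu<\infty .
\end{equation}
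Weights $\mu_k$ \emph{converge admissibly} to $\mu$ if $V$ and $\psi$ can be chosen so that, in addition, $\int_Ee^\psi d\mu_k\to\int_Ee^\psi d\mu$ for every Borel set $E\subseteq V$. This includes weak convergence in $L^1_\loc$, and increasing convergence to an admissible weight. For hyperbolic $X$, let $G_X$ be the complete metric with $\inum F_{G_X}+2\vol(G_X)=0$. Our results are the following.

\begin{theo}\label{T1}
For every weight on every Riemann surface, equation \eqref{eq} has at most one complete solution. This solution is real. If $X$ is hyperbolic, it satisfies $H_j\geq j(r-j)G_X$ for $1\le j\le r-1$, with equality when $\mu=0$.
\end{theo}

\begin{theo}\label{T2}
Let $\mu$ be a weight, and assume that $\mu\neq0$ or $X$ is hyperbolic. The following are equivalent.
\begin{enumerate}[(i)]
\item Equation \eqref{eq} has a complete solution on $X$.
\item Every point has a neighborhood on which \eqref{eq} has a solution.
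\item The weight $\mu$ is admissible.
\item Every point is the center of a coordinate disc $\{|z|<1\}$ with the following property, where $B=\{|z|\le1/2\}$. For each $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{ent}
-\int_Bf\log f\,d\mu\leq\epsilon\sup_{z\in B}\int_B\log\frac1{|z-\zeta|}\,f(\zeta)\,d\mu(\zeta)+C_\epsilon
\end{equation}
for all $f\geq0$ with $\int_Bf\,d\mu=1$ and $f\log f\in L^1(B,\mu)$.
\end{enumerate}
Suppose moreover that $X=\C$ and that these conditions hold. Let $h$ and $h^{>R}$ be the complete solutions on $\C$ and on $\{|z|>R\}$. Then for $R_1>R>0$ there is a constant $C$ such that
\begin{equation}\label{rate}
0\leq\log\bigl(h_j/h_j^{>R}\bigr)\leq\frac{C}{\log(2+|z|)}\qquad(|z|\geq R_1,\ 1\le j\le n).
\end{equation}
This rate of decay cannot be improved in general.
\end{theo}

\begin{theo}\label{T3}
Let $X_k\subseteq X$ be domains such that each compact subset of $X$ lies in $X_k$ for all large $k$. Let $h^{(k)}$ and $h$ be complete solutions associated with weights $\mu_k$ on $X_k$ and $\mu$ on $X$.
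\begin{enumerate}[(i)]
\item If $\mu_k\to\mu$ admissibly, then $\log(h^{(k)}_j/h_j)\to0$ in $W^{1,p}_\loc$ for all $p<2$ and all $j$. Moreover, $H_j^{(k)}\to H_j$ in $L^p_\loc$ for all $p<\infty$ and $1\le j\le r-1$.
\item Suppose that $\mu_k$ and $\mu$ come from subharmonic weight functions $\varphi_k$ and $\varphi$. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\varphi_k\to\varphi$ in $L^1_\loc$ (locally uniformly, if $\varphi\equiv-\infty$);
\item $\log(h^{(k)}_j/h_j)\to0$ in $W^{2,p}_\loc$ for all $p<\infty$ and all $j$;
\item $\log(h^{(k)}_j/h_j)\to0$ in $L^1_\loc$ for all $j$.
\end{enumerate}
\end{enumerate}
\end{theo}

These theorems, with the monotonicity in Corollary \ref{mono}, contain Theorems 1--3 of \cite{Miy4}. The criterion in Theorem \ref{T2} is easy to apply in the following cases.

\begin{cor}\label{C4}
Assume that $\mu\neq0$ or $X$ is hyperbolic.
\begin{enumerate}[(i)]
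\item If the weight $\mu$ is locally finite, there is a unique complete solution. In particular this holds for $\mu=\mu_\varphi$ whenever $e^{r\varphi}\in L^1_\loc$.
\item Let $\mu=\mu_\varphi$, where $\varphi$ is locally a difference of subharmonic functions. A complete solution exists if and only if $(\inum\partial\bar\partial\varphi)(\{x\})\geq-2\pi/r$ for all $x\in X$.
\end{enumerate}
\end{cor}

Part (i) applies, for example, to arc length on a smooth closed curve in the Riemann sphere. By part (ii), $L^1_\loc$ cannot be replaced by $L^p_\loc$ for any $p<1$.

The proofs in \cite{LM,Miy4} use Simpson's inequality, and hence subharmonicity, to show that $H_1,\dots,H_{r-1}$ are mutually bounded. For general weights this conclusion is false even locally (Remark \ref{fail}). We use only lower bounds. Completeness forces each $H_j$ to dominate a multiple of one fixed smooth complete metric. To see this we extend Yau's Schwarz lemma \cite{Yau} to singular conformal metrics, by mollifying $1/H_j$. The distance between two solutions then satisfies a Keller--Osserman inequality \cite{Kel,Oss} in which the weight does not appear. Existence and continuity both follow from one compactness statement, Proposition \ref{compact}.

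Several ingredients have earlier forms. Subharmonicity of the distance between two solutions is familiar for harmonic metrics \cite{Sim}. Our comparison principle is modelled on \cite[Proposition 4.6]{LM} and its extension in \cite{Miy4}, and the idea of modifying $h_1,\dots,h_n$ by a common superharmonic function is taken from those papers. A variational method for smooth coefficients on compact manifolds appears in \cite{Miy1}. For diffuse measures in scalar semilinear equations, see \cite{BMP,BP,Kli}.

Section \ref{back} fixes the definitions and Section \ref{proof} contains the proofs. The equivalence of (iii) and (iv) in Theorem \ref{T2}, and Corollary \ref{C4}, are proved in Appendix \ref{app}.

\section{Background}\label{back}

\subsection{Potentials}

We refer to \cite{Ran} for classical potential theory. In a holomorphic coordinate we write $\Delta=\partial_z\partial_{\bar z}$ and $dA=\inum\,dz\wedge d\bar z$, and we identify a function $f$ with the measure $f\,dA$. Thus $\Delta f$ stands for $\inum\partial\bar\partial f$, and a metric $H$ on $K_X^{-1}$ is identified both with its coefficient and with $\vol(H)$. A \emph{coordinate disc} is the set $\D=\{|z|<1\}$ in a chart defined near $\overline\D$. We put $D_s=\{|z|<s\}$. We write $\chi_\epsilon$ for a standard radial mollifier, and $c,C$ for positive constants.

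For a finite measure $\alpha$ on $\D$, let
\[
U\alpha(z)=\frac1\pi\int\log\frac1{|z-\zeta|}\,d\alpha(\zeta),\qquad
\Gamma\alpha(z)=\frac1\pi\int\log\Bigl|\frac{1-\bar\zeta z}{z-\zeta}\Bigr|\,d\alpha(\zeta).
\]
Both potentials have Laplacian $-\alpha$ on $\D$.

A function $f\in L^1_\loc$ is \emph{$\delta$-subharmonic} if $\Delta f$ is locally a finite signed measure. By semicontinuity and the mean value inequality, each point at which a subharmonic function is finite is a Lebesgue point. Hence a $\delta$-subharmonic function has Lebesgue points outside a polar set. We always use its Lebesgue values, so that it is defined almost everywhere for every diffuse measure.

We need the following form of the Brezis--Merle estimate.

\begin{lemm}[cf.\ \cite{BM}]\label{BMl}
Let $\alpha_k$ be positive measures of bounded mass on $\D$, and let $p\geq1$. If $x\in\D$ has a neighborhood $V$ with $p\,\alpha_k(V)\le\pi$ for all $k$, then $e^{\Gamma\alpha_k}$ is bounded in $L^p$ near $x$.
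\end{lemm}
\begin{proof}
The part of $\alpha_k$ outside $V$ has uniformly bounded potential near $x$. If $\alpha_k(V)>0$, let $\hat\alpha_k=\alpha_k|_V/\alpha_k(V)$. Jensen's inequality gives $e^{p\Gamma(\alpha_k|_V)(z)}\le\int2|z-\zeta|^{-1}d\hat\alpha_k(\zeta)$. Now integrate in $z$.
\end{proof}

\subsection{Solutions and completeness}\label{sol}

Write $h_j=e^{-v_j}$ in the frame $dz^{\rho_j}$, so that $\sum_jv_j=0$. In a chart we absorb $h_\ast$ into $\mu$ and $\varphi$, so that $\mu_\varphi=e^{r\varphi}dA$. Equation \eqref{eq} becomes
\begin{equation}\label{v}
\Delta v_j=H_j-H_{j-1},\qquad H_j=e^{v_j-v_{j+1}}\quad(1\le j\le r-1),\qquad H_0=H_r=e^{v_r-v_1}\mu .
\end{equation}
A \emph{solution} is a metric for which the $v_j$ are $\delta$-subharmonic, $H_0,\dots,H_{r-1}$ are locally finite measures, and \eqref{v} holds in the sense of distributions. For $\mu=\mu_\varphi$ this is the usual notion of a weak solution. Every solution satisfies
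\begin{equation}\label{u}
\Delta\log H_j=2H_j-H_{j-1}-H_{j+1}\leq2H_j\qquad(1\le j\le r-1).
\end{equation}

Fix $1\le j\le r-1$. On a coordinate disc, $\log H_j-\Gamma(H_{j-1}+H_{j+1})$ is subharmonic, and $H_{j-1}+H_{j+1}$ has no atoms. By Lemma \ref{BMl}, $H_j\in L^p_\loc$ for all $p<\infty$. Hence $\Gamma H_j$ is continuous, and by \eqref{u},
\begin{equation}\label{reg}
\text{$\log H_j$ is locally the sum of a superharmonic function and a continuous function.}
\end{equation}
We use this representative. It is lower semicontinuous, and $0<H_j\le\infty$.

Such a metric $H$ is \emph{complete} if every locally Lipschitz path $\gamma:[0,\infty)\to X$ with $\int_\gamma\sqrt H\,|dz|<\infty$ has a limit in $X$. Since $H$ is locally bounded away from zero, this says that divergent paths have infinite length. For continuous $H$ it is completeness of the induced distance, as in \cite{Miy4}. Weights, solutions and complete solutions all pull back under covering maps.

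Put $\lambda_j=j(r-j)$, so that $2\lambda_j-\lambda_{j-1}-\lambda_{j+1}=2$. If $X$ is hyperbolic and $\mu=0$, then $H_j=\lambda_jG_X$ defines a real complete solution, the \emph{hyperbolic solution}.

\begin{rem}\label{polar}
Suppose that an arbitrary positive Borel measure $\mu$ is allowed in \eqref{v}, and that the representatives \eqref{reg} are used. The Riesz measure of a superharmonic function does not charge polar subsets of the set where the function is finite. So the restriction of $\mu$ to $\{v_1-v_r<\infty\}$ is a weight, and $h$ solves the equation for this weight.
\end{rem}

\begin{rem}\label{fail}
Let $r\geq4$ and $\mu=|z|^{-2}dA$. By Corollary \ref{C4}(ii) a complete solution exists. Since $H_0$ is locally finite, $v_1$ is unbounded above near $0$, whereas $v_2$ and $v_3$ are continuous by \eqref{v}. Thus $H_1/H_2$ is not locally bounded.
\end{rem}

\subsection{Model metrics}

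For each $X$ we fix a smooth complete metric $G$ and a compact set $S\subseteq X$ such that
\begin{equation}\label{model}
\Delta\log G=2G\quad\text{on }X\setminus S .
\end{equation}
If $X$ is hyperbolic, we take $G=G_X$ and $S=\emptyset$; for example, $G_\D=(1-|z|^2)^{-2}$. If $X$ is $\C$ or $\C^\ast$, we take $G=|z|^{-2}(\log|z|^2)^{-2}$ outside a compact set $S$. If $X$ is a torus or the sphere, we take any $G$ and $S=X$.

For a solution on a domain $Y$ with $S\subseteq Y\subseteq X$, we put
\[
f_j=\log(H_j/G),\qquad m_j=\min\{0,\ \inf_Sf_j\}\qquad(1\le j\le r-1).
\]
By lower semicontinuity $m_j$ is finite, and if $m_j<0$ it is a value of $f_j$ on $S$. We shall use the property
\begin{equation}\label{M}
f_j\geq m_j\ \text{ on }Y\qquad(1\le j\le r-1).
\end{equation}

\section{Proof}\label{proof}

\subsection{Preliminaries on diffuse measures}

Call a finite positive diffuse measure \emph{regular} if it has compact support and is locally the Laplacian of a continuous function. If two lower semicontinuous functions have a continuous sum, both are continuous. So a positive measure dominated by a regular measure is regular.

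\begin{lemm}\label{regular}
\begin{enumerate}[(i)]
\item For every weight $\mu$ there are compact sets $L_1\subseteq L_2\subseteq\cdots$ such that each $\mu|_{L_k}$ is regular and $\mu(X\setminus\bigcup_kL_k)=0$.
\item Let $s_k\to s$ in $L^1_\loc(\D)$, all functions being superharmonic. Then $s_k\to s$ in $L^1(\beta)$ for every regular $\beta$ on $\D$, and in $\beta$-measure for every finite weight $\beta$ on $\D$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) By $\sigma$-finiteness it suffices to treat a finite measure in a coordinate disc. Then $U\mu$ is finite outside a polar set, hence $\mu$-almost everywhere. By Lusin's theorem, $U\mu$ has a finite continuous restriction to a compact set $L$ of almost full measure. Then so does $U(\mu|_L)$, by the observation above. By the continuity principle \cite[Theorem 3.1.3]{Ran}, $U(\mu|_L)$ is continuous everywhere.

(ii) By the Riesz decomposition and Fubini's theorem, for small $\epsilon$,
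\[
\int|s_k-s_k\ast\chi_\epsilon|\,d\beta=\int(U\beta-U\beta\ast\chi_\epsilon)\,d(-\Delta s_k).
\]
The integrand on the right is supported within distance $\epsilon$ of the support of $\beta$, and it tends to $0$ uniformly. The measures $\Delta s_k$ have locally bounded mass. So the left side tends to $0$ with $\epsilon$, uniformly in $k$, and the same holds for $s$. Since $s_k\ast\chi_\epsilon\to s\ast\chi_\epsilon$ locally uniformly, the first claim follows. The second follows from the first and (i).
\end{proof}

The next lemma is a vector form of Kato's inequality for measures (cf.\ \cite{BP}).

\begin{lemm}\label{kato}
Let $\xi=(\xi_1,\dots,\xi_l)$ have $\delta$-subharmonic components, and let $\sigma_j$ be locally finite signed diffuse measures. Let $\Psi\in C^1(\R^l)$ be convex with bounded gradient. Suppose either that $\Delta\xi_j=\sigma_j$ for all $j$, or that $\Delta\xi_j\geq\sigma_j$ and $\partial_j\Psi\geq0$ for all $j$. Then
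\[
\Delta\Psi(\xi)\geq\sum_j\partial_j\Psi(\xi)\,\sigma_j .
\]
In particular, for $l=1$, the inequality $\Delta\xi\geq\sigma$ implies $\Delta\xi_+\geq\mathbf 1_{\{\xi>0\}}\sigma$.
\end{lemm}
\begin{proof}
Put $\xi^\epsilon=\xi\ast\chi_\epsilon$. By convexity, $\Delta\Psi(\xi^\epsilon)\geq\sum_j\partial_j\Psi(\xi^\epsilon)(\sigma_j\ast\chi_\epsilon)$; if $\Psi$ is not smooth, this follows by mollifying $\Psi$. For a test function $\phi\geq0$ we obtain
\[
\int\Psi(\xi^\epsilon)\Delta\phi\geq\sum_j\int\chi_\epsilon\ast\bigl(\phi\,\partial_j\Psi(\xi^\epsilon)\bigr)\,d\sigma_j .
\]
At a Lebesgue point $x$ of $\xi$ we have $\sup_{|y-x|\le\epsilon}|\xi^\epsilon(y)-\xi(x)|\to0$. So the integrands on the right converge boundedly to $\phi\,\partial_j\Psi(\xi)$ outside a polar set. The left side converges because $\Psi$ is Lipschitz. For the last claim, approximate $t_+$ by convex $C^1$ functions whose derivatives increase to $\mathbf 1_{\{t>0\}}$.
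\end{proof}

\subsection{Preliminaries on maximum principles}

The following is our version of Yau's Schwarz lemma. Step 3 of its proof is the argument of Cheng--Yau \cite{CY}.

\begin{prop}\label{schwarz}
Every complete solution on a domain $Y$ with $S\subseteq Y\subseteq X$ satisfies \eqref{M}. In particular, $H_j\geq cG$ on $Y$ for $1\le j\le r-1$.
\end{prop}
\begin{proof}
There is nothing to prove if $S=X$. Otherwise we lift $H=H_j$, $G$ and $S$ to the universal cover of $Y$. So we may assume that $Y$ is $\D$ or $\C$, with $S$ closed. Put $u=\log H$ and $w=e^{-u}$. The function $w$ is upper semicontinuous, locally bounded, and positive almost everywhere. We must show that $Gw\le\max\{1,\sup_SGw\}$.

\emph{Step 1: mollifying $w$ preserves the curvature bound.} For $a\in\C$ define the constant coefficient operator $L_a\phi=\Delta\phi-2\,\mathrm{Re}(\bar a\,\partial_z\phi)+|a|^2\phi$. For smooth real $y$,
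\begin{equation}\label{La}
L_ae^{-y}=e^{-y}\bigl(|\partial_zy+a|^2-\Delta y\bigr).
\end{equation}
Take $y=u\ast\chi_\delta$. By \eqref{u}, $L_ae^{-y}\geq-2e^{-y}(H\ast\chi_\delta)$. As $\delta\to0$, we have $e^{-y}\to w$ almost everywhere and locally boundedly, and $H\ast\chi_\delta\to H$ in $L^1_\loc$. Hence $L_aw\geq-2$ in the sense of distributions, and therefore $L_a(w\ast\chi_\epsilon)\geq-2$ for all $a$. Now write $w\ast\chi_\epsilon=e^{-y}$ and choose $a=-\partial_zy$ at a given point. Then \eqref{La} gives $\Delta y\le2e^y$.

\emph{Step 2: the mollified metrics have large balls.} By upper semicontinuity:
\begin{itemize}
\item[$(\ast)$] if $\tilde w$ is continuous and $\tilde w>w$ on a compact set, then $\tilde w>w\ast\chi_\epsilon$ on that set for all small $\epsilon$.
\end{itemize}
Fix $x$ with $w(x)>0$, and exhaust $Y$ by closed discs $B_i$ containing $x$ in their interiors. Choose $\epsilon_i\to0$ so that $w_i=w\ast\chi_{\epsilon_i}$ is defined near $B_i$ and $Gw_i\le\sup_SGw+1/i$ on $S\cap B_i$. By \eqref{reg}, $w_i(x)\to w(x)$. Let $R_i$ be the distance from $x$ to $\partial B_i$ in the metric $g_i=w_i^{-1}|dz|^2$. We claim that $R_i\to\infty$.

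Otherwise, along a subsequence, there are paths $\gamma_i$ in $B_i$ from $x$ to $\partial B_i$ whose $g_i$-lengths are at most some $\ell$. Parametrize them by arc length for a fixed smooth complete metric on $Y$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a path $\gamma:[0,\infty)\to Y$. On each compact set the $w_i$ are uniformly bounded, so the time that $\gamma_i$ spends there is bounded independently of $i$. By Fatou's lemma, $\gamma$ spends finite time in each relatively compact open set. Thus $\gamma$ has no limit in $Y$. On the other hand, let $\tilde H<H$ be positive and continuous. By $(\ast)$ and lower semicontinuity of length, each compact arc of $\gamma$ has $\tilde H$-length at most $\ell$. Letting $\tilde H$ increase to $H$, we see that $\gamma$ has finite $H$-length. This contradicts completeness.

\emph{Step 3: the estimate on a ball.} Write $g=g_i$, $R=R_i$ and $\Phi=\log(Gw_i)$. Let $\Delta_g=4w_i\Delta$ be the Laplace--Beltrami operator and $d$ the $g$-distance from $x$. By Step 1 and \eqref{model}, $g$ has curvature at least $-4$, and $\Delta_g\Phi\geq8(e^\Phi-1)$ outside $S$. The Laplacian comparison theorem gives $\Delta_gd^2\le4+4d$. Put $\theta=1-d^2/R^2$, and consider a maximum point of $\theta^2e^\Phi$ on $\{d<R\}$. If this point is not in $S$, then at this point
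\[
8(e^\Phi-1)\le-2\Delta_g\log\theta\le\frac{8(1+R)}{R^2\theta}+\frac8{R^2\theta^2},
\]
where Calabi's upper barrier for $d$ \cite{Cal} is used on the cut locus. So $\theta^2e^\Phi\le1+(R+2)/R^2$ there. In either case,
\[
Gw_i(x)\le\max\Bigl\{1+\frac{R_i+2}{R_i^2},\ \sup_SGw+\frac1i\Bigr\}.
\]
Let $i\to\infty$.
\end{proof}

\begin{lemm}\label{KO}
Let $F\geq0$ be a subharmonic function with $\Delta F\geq cF^2G$ on an open set $Y\subseteq X$.
\begin{enumerate}[(i)]
\item Let $\tau\in C^\infty(Y)$ satisfy $|\partial_z\tau|^2+|\Delta\tau|\le CG$. If $x\in Y$, $R\geq1$, and $\{|\tau-\tau(x)|\le R\}$ is compact, then $F(x)\le32C/(cR)$.
\item If $Y=X$ is simply connected, then $F=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) Put $A=32C/c$, $s=\tau-\tau(x)$ and $b=AR^3(R^2-s^2)^{-2}$ on $\{|s|<R\}$. The derivatives of $b$ in $s$ satisfy $|b'|+|b''|\le32AR^6(R^2-s^2)^{-4}=32b^2/A$. Hence $\Delta b\le cb^2G$. By Lemma \ref{kato}, $(F-b)_+$ is subharmonic. It has compact support in $\{|s|<R\}$ because $F$ is locally bounded. Integrating the inequality $\Delta(F-b)_+\geq c(F^2-b^2)_+G$ shows that $F\le b$. Thus $F(x)\le A/R$.

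(ii) On the sphere, integrate the inequality for $F$. On $\D$ take $\tau=-\log(1-|z|^2)$. On $\C$ take a smooth $\tau$ equal to $\log\log|z|^2$ for large $|z|$. In both cases (i) applies for all $R$, and we let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We may assume that $X$ is simply connected. Let $h$ and $h'$ be complete solutions. Put $\xi_j=v'_j-v_j$, $d_j=\xi_j-\xi_{j+1}$ and $T_j=H'_j-H_j$, with indices modulo $r$. Then $T_j=(e^{d_j}-1)H_j$ for all $j$, including $j=r$, and $\Delta\xi_j=T_j-T_{j-1}$. We apply Lemma \ref{kato}, sum by parts, and discard the nonnegative term with $j=r$. For every $\epsilon>0$ this gives
\begin{equation}\label{dist}
\Delta\sqrt{\epsilon+|\xi|^2}\geq\frac1{\sqrt{\epsilon+|\xi|^2}}\sum_{j=1}^{r-1}d_jT_j .
\end{equation}
By Proposition \ref{schwarz}, for $j\le r-1$,
\[
d_jT_j=|d_j|(e^{|d_j|}-1)\min\{H_j,H'_j\}\geq c\,(|d_j|^2+|d_j|^3)\,G .
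\]
Since $\sum_j\xi_j=0$, we have $\max_{j\le r-1}|d_j|\geq c|\xi|$. So $F=\sqrt{1+|\xi|^2}-1$ satisfies
\begin{equation}\label{FKO}
\Delta F\geq c\,\frac{|\xi|^2+|\xi|^3}{\sqrt{1+|\xi|^2}}\,G\geq cF^2G .
\end{equation}
Lemma \ref{KO} gives $F=0$, that is, $h=h'$. The substitution $v_j\mapsto-v_{r+1-j}$ preserves the set of complete solutions, so $h$ is real.

Now let $X$ be hyperbolic. Put $c_j=\inf H_j/G$ for $1\le j\le r-1$, and $c_0=c_r=0$. By Proposition \ref{schwarz}, $c_j\geq1$ for $1\le j\le r-1$. For such $j$, put $b=1+(c_{j-1}+c_{j+1})/2$ and $y=\log(bG/H_j)$. Then \eqref{u} gives $\Delta y\geq2b(1-e^{-y})G$. Since $y\le\log b$, Lemma \ref{kato} yields $\Delta y_+\geq c\,y_+^2G$. By Lemma \ref{KO}, $y\le0$, so $2c_j\geq c_{j-1}+c_{j+1}+2$. Hence the sequence $c_j-\lambda_j$ is concave. It vanishes at $j=0$ and $j=r$, so it is nonnegative. \qed

\subsection{Supersolutions and subsolutions}

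Let $h$ be a real metric such that the $v_j$ are $\delta$-subharmonic and $H_0,\dots,H_n$ are locally finite. Following \cite{Miy4}, we call $h$ a \emph{subsolution} if $\Delta v_j\le H_j-H_{j-1}$ for $1\le j\le n$, and a \emph{supersolution} if the reverse inequalities hold. Note that $H_0=e^{-2v_1}\mu$, and that $H_n$ equals $e^{2v_n}$ for even $r$ and $e^{v_n}$ for odd $r$.

\begin{lemm}\label{comp}
Let $X$ be simply connected and $\mu'\le\mu$. Let $h$ be a subsolution for $\mu$ with $H_j\geq cG$ for $1\le j\le n$, and let $h'$ be a supersolution for $\mu'$. Then $v'_j\le v_j$ for $1\le j\le n$.
\end{lemm}
\begin{proof}
Define $\xi_j,d_j,T_j$ as above. Put $\zeta_j=(\xi_j)_+$ for $j\le n$, $\zeta_{n+1}=0$, and $\delta_j=\zeta_j-\zeta_{j+1}$. By Lemma \ref{kato}, $F=\sqrt{1+|\zeta|^2}-1$ satisfies
\[
\Delta F\geq\frac1{F+1}\sum_{j=1}^n\zeta_j(T_j-T_{j-1})=\frac1{F+1}\Bigl(\sum_{j=1}^n\delta_jT_j-\zeta_1T_0\Bigr).
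\]
Since $H'_0\le e^{-2\xi_1}H_0$, we have $\zeta_1T_0\le0$. If $\delta_j\neq0$, then $d_j$ has the sign of $\delta_j$ and $|d_j|\geq|\delta_j|$; for $j=n$ this holds because $d_n$ is $\xi_n$ or $2\xi_n$. So every term $\delta_jT_j=\delta_j(e^{d_j}-1)H_j$ is nonnegative. As $\zeta_{n+1}=0$, at each point some $\delta_j$ is at least $\frac1n\max_i\zeta_i$. The corresponding term is at least $c(|\zeta|^2+|\zeta|^3)G$. Thus $\Delta F\geq cF^2G$, and $F=0$ by Lemma \ref{KO}.
\end{proof}

\begin{cor}\label{mono}
Let $h$ be a complete solution for $\mu$ on a Riemann surface $Y$.
\begin{enumerate}[(i)]
\item If $h'$ is any real solution on $Y$ for a weight $\mu'\le\mu$, then $h_j\le h'_j$ for $j\le n$. In particular, the components $h_1,\dots,h_n$ of the complete solution decrease when the weight increases or the domain shrinks.
\item If $\mu=\mu_\varphi$ for a subharmonic weight function $\varphi$, then $\rho_j\varphi\le v_j$ for $j\le n$.
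\end{enumerate}
\end{cor}
\begin{proof}
Apply Proposition \ref{schwarz} and Lemma \ref{comp} on the universal cover. For (ii) we may assume $\varphi\not\equiv-\infty$. Then $v'_j=\rho_j\varphi$ defines a supersolution, because $H'_j=e^\varphi$ for all $j$.
\end{proof}

Admissibility gives an upper bound for all real solutions.

\begin{lemm}\label{upper}
Let $\psi\le0$ be subharmonic near $\overline\D$. Suppose that $\alpha=\frac12\Delta\psi|_\D$ is diffuse and that $\sigma=e^\psi\mu|_\D$ is finite. Then every real solution on $\D$ satisfies
\[
v_j\le C+\Gamma(\alpha+\sigma)\quad\text{on }D_{1/2}\qquad(1\le j\le n),
\]
where $C$ depends only on $r$ and $\psi$.
\end{lemm}
\begin{proof}
Put $Q=-\psi/2+\Gamma\sigma\geq0$. It differs from $\Gamma(\alpha+\sigma)$ by a harmonic function that depends only on $\psi$. Let $v^0$ be the hyperbolic solution on $\D$. Then $2v_1^0=\sum_{j=1}^{r-1}\log(\lambda_jG_\D)\geq0$. Define a real metric by $\bar v_j=v_j^0+Q$ for $j\le n$. It satisfies
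\[
\bar H_0\le\sigma,\qquad\bar H_j=\lambda_jG_\D\quad(1\le j<n),\qquad\bar H_n\geq\lambda_nG_\D,
\]
and $\bar H_n\in L^1_\loc$ by Lemma \ref{BMl}. Hence
\[
\Delta\bar v_j=(\lambda_j-\lambda_{j-1})G_\D-\alpha-\sigma\le\bar H_j-\bar H_{j-1}\qquad(1\le j\le n).
\]
Lemma \ref{comp} gives $v_j\le\bar v_j$.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{compact}
Let $X_k$ be as in Theorem \ref{T3}, and let weights $\mu_k$ on $X_k$ converge admissibly to $\mu$. Let $v_k=(v_{k,j})$ be real solutions for $\mu_k$ that satisfy \eqref{M} on $X_k$. Assume that $X$ is hyperbolic, or that $\mu\neq0$, or that $(v_k)$ is bounded in $L^1_\loc$. Then $H_{k,j}\geq cG$ for $1\le j\le r-1$, with $c$ independent of $k$. Moreover, a subsequence converges to a complete solution for $\mu$, in the sense of Theorem \ref{T3}(i).
\end{prop}
\begin{proof}
All constants below are independent of $k$, and $k$ is taken large. Put $\nu_k=H_{k,0}$.

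Each point is the center of a coordinate disc $\D$ with a function $\psi$ as in Lemma \ref{upper}, such that $\sigma_k=e^\psi\mu_k|_\D$ converges on every Borel set to $\sigma=e^\psi\mu|_\D$. The measure $\beta=\sum_k2^{-k}\sigma_k$ is finite and diffuse. By the Vitali--Hahn--Saks theorem,
\begin{equation}\label{VHS}
\sup_k\sigma_k(E)\to0\quad\text{as}\quad\beta(E)\to0 .
\end{equation}

\emph{Step 1: upper bounds.} By Lemma \ref{upper},
\begin{equation}\label{up}
v_{k,j}\le C+\Gamma(\alpha+\sigma_k)\quad\text{on }D_{1/2}\qquad(j\le n).
\end{equation}
Since $\alpha+\beta$ has no atoms, \eqref{VHS} and Lemma \ref{BMl} show that $e^{v_{k,j}}$ is bounded in $L^p_\loc(X)$ for all $p<\infty$ and $j\le n$. In particular, $H_{k,n}$ is bounded in $L^1_\loc(X)$.

\emph{Step 2: mass bounds.} Put $g_{k,j}=f_{k,j}-m_{k,j}$, which is nonnegative by \eqref{M}. Let $1\le j\le n$, and suppose that $H_{k,j}$ has locally bounded mass. We show that $g_{k,j}$ is bounded in $L^1_\loc$ and that $H_{k,j-1}$ has locally bounded mass.

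Write $g_{k,j}=(f_{k,j})_++s_k$, where $s_k=\min\{f_{k,j},0\}-m_{k,j}\geq0$. The first term is at most $H_{k,j}/G$. If $m_{k,j}=0$, then $s_k=0$. Otherwise $s_k$ vanishes at a point of the compact set $S$. By \eqref{u} and Lemma \ref{kato},
\[
\Delta s_k\le\mathbf 1_{\{f_{k,j}<0\}}(2H_{k,j}-\Delta\log G)\le CG .
\]
So the mean of $s_k$ over a small disc is at most its value at the center plus a constant. Starting from the zero of $s_k$ and passing along finite chains of discs, we find that $s_k$ is bounded in $L^1_\loc(X)$. Hence so is $g_{k,j}$. For a test function $\phi\geq0$, \eqref{u} now gives
\[
\int\phi\,H_{k,j-1}\le\int\phi\,(2H_{k,j}-\Delta\log G)-\int g_{k,j}\,\Delta\phi\le C_\phi .
\]
We apply this for $j=n,n-1,\dots,1$ and use reality. It follows that all $g_{k,j}$ are bounded in $L^1_\loc$ and that $\nu_k$ has locally bounded mass.

\emph{Step 3: the numbers $m_{k,j}$ are bounded.} If $X$ is hyperbolic, they are zero. If $(v_k)$ is bounded in $L^1_\loc$, the claim follows from Step 2. Otherwise $\mu\neq0$, and we choose $\D$ as above with $\sigma(D_{1/2})>0$. Put $g_k=\sum_jg_{k,j}$ and $m_k=\sum_jm_{k,j}$. Then
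\begin{equation}\label{nuk}
\nu_k=e^{-m_k}e^{-g_k}G^{1-r}\mu_k\geq c\,e^{-m_k}e^{-g_k}\sigma_k\quad\text{on }\D .
\end{equation}
By \eqref{u}, the function $g_k-2\Gamma\nu_k+C|z|^2$ is subharmonic. It is bounded in $L^1(\D)$, so $g_k\le C+2\Gamma\nu_k$ on $D_{1/2}$. For each regular $\beta'\le\beta$, the integrals $\int\Gamma\nu_k\,d\beta'=\int\Gamma\beta'\,d\nu_k$ are bounded. By Lemma \ref{regular}(i) and Chebyshev's inequality,
\[
\sup_k\beta(D_{1/2}\cap\{g_k>N\})\to0\qquad(N\to\infty).
\]
By \eqref{VHS} we can therefore fix $N$ such that $\sigma_k(D_{1/2}\cap\{g_k\le N\})\geq\sigma(D_{1/2})/2$ for large $k$. Then \eqref{nuk} gives $e^{-m_k}\le C\nu_k(\D)\le C$. Since every $m_{k,j}$ is nonpositive, the claim follows. Thus $H_{k,j}\geq cG$.

\emph{Step 4: a convergent subsequence.} The $v_{k,j}$ are now bounded in $L^1_\loc$, and their Laplacians have locally bounded mass. So a subsequence converges to some $v=(v_j)$, almost everywhere and in $W^{1,p}_\loc$ for all $p<2$. Since $\prod_{j=1}^{r-1}H_{k,j}=e^{2v_{k,1}}$, Step 3 shows that locally $v_{k,1}\geq-C$ and $H_{k,j}\le Ce^{2v_{k,1}}$. By Step 1, $H_{k,j}\to H_j=e^{v_j-v_{j+1}}$ in $L^p_\loc$ for all $p<\infty$ and $1\le j\le r-1$. Also $H_j\geq cG$. To show that $v$ is a complete solution, it remains to prove that $\nu_k\to e^{-2v_1}\mu$ on $D_{1/4}$ for each disc $\D$ as above.

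\emph{Step 5: the weight term.} The potentials $\Gamma H_{k,1}$ converge uniformly. The functions $v_{k,1}+\Gamma H_{k,1}$ are superharmonic on $\D$, with Laplacian $-\nu_k$. By Lemma \ref{regular}(ii), $v_{k,1}\to v_1$ in $\beta$-measure. On $\{\psi\geq-N\}$ the densities $e^{-\psi-2v_{k,1}}$ of $\nu_k$ with respect to $\sigma_k$ are uniformly bounded. Using \eqref{VHS} and the convergence of $\sigma_k$, we get, for every Borel set $E\subseteq D_{1/4}$,
\begin{equation}\label{trunc}
\nu_k(E\cap\{\psi\geq-N\})\to\int_{E\cap\{\psi\geq-N\}}e^{-2v_1}\,d\mu .
\end{equation}

We must show that little mass lies in $\{\psi<-N\}$. Let $\nu'_k=\nu_k|_{D_{1/4}}$. Since $v_{k,1}\geq-C$ on $\D$, the Riesz decomposition gives $\Gamma\nu'_k\le C+v_{k,1}$. Outside $D_{1/2}$ we have $\Gamma\nu'_k\le C(1-|z|^2)=C\,\Gamma(dA)$. Together with \eqref{up}, this yields
\[
\Gamma\nu'_k\le\Gamma(\alpha+\sigma_k+C\,dA)\quad\text{on }\D .
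\]
The superharmonic function $\min\{1,-\psi/N\}\geq0$ is an increasing limit of potentials $\Gamma\kappa$ with $\kappa\geq0$. Integrating the last inequality against these measures $\kappa$ and using the symmetry of the kernel, we obtain
\[
\nu'_k(\{\psi<-N\})\le\int_\D\min\{1,-\psi/N\}\,(d\alpha+d\sigma_k+C\,dA).
\]
As $N\to\infty$, the integrand tends to $0$ outside a polar set. Since $\alpha$ and $\beta$ are diffuse, \eqref{VHS} shows that the right side tends to $0$ uniformly in $k$. Letting $N\to\infty$ in \eqref{trunc} gives $\nu_k(E)\to\int_Ee^{-2v_1}d\mu$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{T2}: existence}

\begin{lemm}\label{dir}
Let $\Omega\supseteq S$ be a relatively compact domain with smooth nonempty boundary, or let $\Omega=X$ be compact. For every regular weight $\mu\neq0$ supported in $\Omega$, there is a real solution on $\Omega$ that satisfies \eqref{M}.
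\end{lemm}
\begin{proof}
Write $v_j=\rho_j\log G+\eta_j$. Then $H_j=e^{\eta_j-\eta_{j+1}}G$ for $j\le r-1$, and $H_r=e^{\eta_r-\eta_1}\tilde\mu$, where $\tilde\mu=G^{1-r}\mu$ is a globally defined regular measure. On the space of $\eta\in W^{1,2}_0(\Omega,\R^r)$ with $\sum_j\eta_j=0$, consider
\[
\mathcal E(\eta)=\sum_{j=1}^r\int_\Omega\Bigl(\frac{\inum}2\,\partial\eta_j\wedge\bar\partial\eta_j+H_j-\rho_j\eta_j\,\Delta\log G\Bigr)\in(-\infty,\infty].
\]
A function $f\in W^{1,2}$ has Lebesgue points outside a polar set \cite[Theorem 6.2.1]{AH}, so $H_r$ is well defined. Since $\tilde\mu$ has finite energy, we have $\int|f|\,d\tilde\mu\le C\|f\|_{W^{1,2}}$; for nonsmooth $f$, mollify $|f|$ in charts and use Fatou's lemma. It follows that $\mathcal E$ is lower semicontinuous. It is also strictly convex, and $\mathcal E(0)<\infty$.

If $\partial\Omega\neq\emptyset$, then $\mathcal E$ is coercive by the Poincar\'e inequality. If $\Omega=X$, let $\bar\eta$ be the mean of $\eta$ with respect to $G$, and put $N=\|d\eta\|_{L^2}$. The inequalities of Jensen and Poincar\'e give $\int H_j\geq c\exp(\bar\eta_j-\bar\eta_{j+1}-CN)$ for all $j$ modulo $r$. The $r$ differences $\bar\eta_j-\bar\eta_{j+1}$ have sum zero, so the largest is at least $c|\bar\eta|$. Hence
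\[
\mathcal E(\eta)\geq cN^2+c\,e^{c|\bar\eta|-CN}-C(N+|\bar\eta|),
\]
and $\mathcal E$ is again coercive.

So $\mathcal E$ has a unique minimizer. It is real, because $\mathcal E$ is invariant under $\eta_j\mapsto-\eta_{r+1-j}$. Smooth variations show that $\Delta v_j-H_j+H_{j-1}$ is independent of $j$. These $r$ distributions have sum zero, so \eqref{v} holds.

If $\Omega=X$, the solution is complete, and \eqref{M} follows from Proposition \ref{schwarz}. Otherwise, note that $\{f_j<m_j\}$ is disjoint from $S$ and that $H_j<G$ on this set. By \eqref{u}, \eqref{model} and Lemma \ref{kato}, $(m_j-f_j)_+$ is subharmonic. It lies in $W^{1,2}_0(\Omega)$, so it vanishes.
\end{proof}

We now prove that conditions (i), (ii) and (iii) of Theorem \ref{T2} are equivalent. Clearly (i) implies (ii).

Given a solution near a closed coordinate disc, put $\psi=v_r-v_1-\Gamma(H_1+H_{r-1})$. Then $\Delta\psi=2H_0$ is positive and diffuse, and $e^\psi\mu\le H_0$ is finite. So (ii) implies (iii).

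Assume (iii). If $\mu=0$, take the hyperbolic solution. Otherwise take $L_k$ as in Lemma \ref{regular}(i), with $\mu(L_1)>0$. The weights $\mu_k=\mu|_{L_k}$ converge admissibly to $\mu$. If $X$ is compact, put $X_k=X$. If not, exhaust $X$ by relatively compact smooth domains $X_k\supseteq S\cup L_k$. Lemma \ref{dir} gives real solutions for $\mu_k$ on $X_k$ that satisfy \eqref{M}. Proposition \ref{compact} then gives a complete solution for $\mu$. \qed

\subsection{Proof of Theorem \ref{T2}: the estimate at infinity}

The lower bound in \eqref{rate} follows from Corollary \ref{mono}(i). For the upper bound we rescale so that $R=1$, and put $t=\log|z|^2$. The hyperbolic metric of $\{t>0\}$ is $|z|^{-2}t^{-2}$. We may assume that $G$ equals this metric on $\{t>1\}$.

Use the notation of the proof of Theorem \ref{T1} with $h'=h^{>R}$. By \eqref{dist}, $F$ is subharmonic on $\{t>0\}$, so $\xi$ is locally bounded there. By Proposition \ref{schwarz}, inequality \eqref{FKO} holds on $\{t>1\}$. Apply Lemma \ref{KO}(i) with $\tau=\log t$ and radius $\tau(x)/2$. It shows that $\xi\to0$ as $t\to\infty$.

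By Theorem \ref{T1}, on $\{t>1\}$ we have
\[
d_jT_j=d_j(1-e^{-d_j})H'_j\geq\lambda_jd_j^2\,e^{-2|\xi|}G .
\]
The Cauchy--Schwarz inequality gives
\[
r|\xi|^2=\sum_{i<l}(\xi_i-\xi_l)^2\le\sum_{i<l}(l-i)\sum_{j=i}^{l-1}d_j^2=\frac r2\sum_{j=1}^{r-1}\lambda_jd_j^2 .
\]
Letting $\epsilon\to0$ in \eqref{dist}, we obtain $\Delta|\xi|\geq2|\xi|e^{-2|\xi|}G$.

Choose $A\geq1$ with $|\xi|\le1/8$ for $t\geq2A$, and put $b=A/t-A^2/t^2$. On $\{t\geq2A\}$ we have $0<b\le1/4$, with $b=1/4$ at $t=2A$, and
\[
\Delta b=(2b-4A^2/t^2)G\le(2b-4b^2)G\le2be^{-2b}G .
\]
The function $xe^{-2x}$ is increasing on $[0,1/2]$. So $(|\xi|-b)_+$ is subharmonic on $\{t>2A\}$ by Lemma \ref{kato}. It vanishes near $t=2A$ and tends to $0$ at infinity. Hence $|\xi|\le b\le A/t$, which proves \eqref{rate}.

To see that the rate is optimal, let $\mu\neq0$ be supported in $\{|z|<R'\}$ with $R'<R$. Then $h^{>R}$ and $h^{>R'}$ are hyperbolic solutions. By Corollary \ref{mono}(i),
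\[
\log\frac{h_j}{h_j^{>R}}\geq\log\frac{h_j^{>R'}}{h_j^{>R}}=2\rho_j\log\frac{\log(|z|/R')}{\log(|z|/R)}\sim\frac{2\rho_j\log(R/R')}{\log|z|}\qquad(|z|\to\infty)
\]
for $1\le j\le n$. \qed

\subsection{Proof of Theorem \ref{T3}}

By Theorem \ref{T1} and Proposition \ref{schwarz}, the $h^{(k)}$ are real and satisfy \eqref{M} for large $k$.

(i) Since a solution for $\mu$ exists, either $\mu\neq0$ or $X$ is hyperbolic. Indeed, solutions for $\mu=0$ are smooth by elliptic regularity, so the non-existence result of \cite{LM} recalled in the introduction applies to them. By Proposition \ref{compact}, every subsequence has a further subsequence that converges to a complete solution for $\mu$. By Theorem \ref{T1} the limit is $h$.

(ii) Assume (a). The functions $e^{r\varphi_k}$ are locally uniformly bounded and converge locally in measure to $e^{r\varphi}$. So $\mu_k\to\mu$ admissibly, with $\psi=0$, and (i) applies. By Proposition \ref{compact}, the $v_{k,1}$ are locally uniformly bounded below. Hence $H_{k,0}=e^{r\varphi_k-2v_{k,1}}\to H_0$ in $L^p_\loc$ for all $p<\infty$. Now (b) follows from \eqref{v} and the interior $L^p$ estimate. Clearly (b) implies (c).

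Assume (c). By Corollary \ref{mono}(ii), $\rho_1\varphi_k\le v_{k,1}$. The mean value inequality then shows that the $\varphi_k$ are locally uniformly bounded above. By the compactness theorem for subharmonic functions \cite[Theorem 3.2.12]{Hor}, every subsequence has a further subsequence that converges, in the sense of (a), to a subharmonic weight function $\tilde\varphi$, possibly $-\infty$. Since $(v_k)$ is bounded in $L^1_\loc$, Proposition \ref{compact} applies. It shows that $h$ also solves the equation for $\tilde\varphi$. The first equation in \eqref{v} determines the weight from $h$, so $\tilde\varphi=\varphi$. This proves (a). \qed

\appendix
\section{Criteria for admissibility}\label{app}

The next proposition completes the proof of Theorem \ref{T2}. The equivalence of (b) and (c) is a form of the Gibbs variational principle. We write $B=\overline{D_{1/2}}$. Note that $U\alpha-\Gamma\alpha$ is bounded on $B$ for every finite measure $\alpha$ on $\D$.

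\begin{prop}\label{crit}
For a weight $\mu$, the following are equivalent.
\begin{enumerate}[(a)]
\item The weight $\mu$ is admissible.
\item Every point is the center of a coordinate disc $\D$ such that, for each $\epsilon>0$, there is a positive measure $\alpha$ on $\D$, not necessarily diffuse, with $\alpha(\D)\le\pi\epsilon$ and $\int_Be^{-U\alpha}d\mu<\infty$.
\item Condition (iv) of Theorem \ref{T2} holds.
\end{enumerate}
\end{prop}
\begin{proof}
(a)$\Rightarrow$(b). Take $\overline\D\subset V$ in \eqref{adm} and put $\alpha=\Delta\psi|_\D$. Then $\psi+U\alpha$ is harmonic on $\D$, so $\int_Be^{-U\alpha}d\mu<\infty$. By Lemma \ref{regular}(i), we can make the mass of $\alpha$ arbitrarily small by subtracting a regular measure. This changes $U\alpha$ by a function that is bounded on $B$.

(b)$\Rightarrow$(a). Choose $\alpha_i$ of mass at most $2^{-i}$ such that $P_i=\Gamma\alpha_i$ satisfies $\int_Be^{-P_i}d\mu<\infty$. Since $\mu$ is diffuse, there are $N_i>0$ such that the sets $E_i=B\cap\{P_i>N_i\}$ satisfy
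\[
\int_{E_i}(e^{-P_1}+e^{-P_{i+1}})\,d\mu\le2^{-i}.
\]
In particular $\mu(\bigcap_iE_i)=0$. The function $P=\sum_i\min\{P_i,N_i\}\le\Gamma(\sum_i\alpha_i)$ is superharmonic. Its Riesz measure is diffuse, being a sum of Riesz measures of bounded superharmonic functions. For $\mu$-almost every $z\in B$ there is a first $i$ with $z\notin E_i$, and then $P(z)\geq P_i(z)$. Hence $\int_Be^{-P}d\mu\le\int_Be^{-P_1}d\mu+1$. Take $\psi=-P$.

(b)$\Rightarrow$(c). We may assume that the supremum in \eqref{ent} is finite. By Jensen's inequality and Fubini's theorem,
\[
-\int_Bf\log f\,d\mu\le\log\int_Be^{-U\alpha}d\mu+\int U(f\mu|_B)\,d\alpha .
\]
The nearest point projection onto $B$ does not increase distances, so $U(f\mu|_B)\le\sup_BU(f\mu|_B)$ everywhere. This gives \eqref{ent}.

(c)$\Rightarrow$(b). We may assume $\mu(B)>0$. By Lemma \ref{regular}(i), $\mu|_B$ is the increasing limit of non-zero regular restrictions $\mu_k=\mu|_{L_k}$ with $L_k\subseteq B$. Let $\mathcal A$ be the weakly compact convex set of positive measures on $B$ of mass $\pi\epsilon$. For $\alpha\in\mathcal A$ we have $U\alpha\geq0$ on $B$ and $U\alpha\in L^1(\mu_k)$. Weak convergence in $\mathcal A$ implies $L^1_\loc$ convergence of the potentials. So $J_k(\alpha)=\int e^{-U\alpha}d\mu_k$ is continuous on $\mathcal A$ by Lemma \ref{regular}(ii).

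Let $\alpha$ minimize $J_k$, and put $f=\mathbf 1_{L_k}e^{-U\alpha}/J_k(\alpha)$. Differentiating $J_k$ along the segment from $\alpha$ to $\pi\epsilon\delta_z$ gives
\[
\int_B(U\alpha)f\,d\mu\geq\epsilon\int_B\log\frac1{|z-\zeta|}\,f(\zeta)\,d\mu(\zeta)\qquad(z\in B).
\]
We also have $-\int_Bf\log f\,d\mu=\log J_k(\alpha)+\int_B(U\alpha)f\,d\mu$. So \eqref{ent} yields $\log J_k(\alpha)\le C_\epsilon$. The compact sets $\{\log J_k\le C_\epsilon\}\subseteq\mathcal A$ are therefore nonempty, and they decrease with $k$. By monotone convergence, any $\alpha$ in their intersection satisfies (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
For (i), take $\psi=0$ in \eqref{adm}.

For (ii), use a coordinate centered at $x$, and put $a=r\Delta\varphi(\{0\})/\pi$. If $\Delta\psi$ is diffuse, the mean of $\psi+r\varphi$ on the circle $|z|=s$ is $(a+o(1))\log s$ as $s\to0$. By Jensen's inequality, \eqref{adm} forces $a\geq-2$.

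Conversely, let $a\geq-2$. The negative part $\kappa$ of $\Delta(r\varphi+2\log|z|)$ has no atom at $0$, so we can choose the coordinate disc with $\kappa(\D)\le\pi$. On $B$ we have $e^{r\varphi}\le C|z|^{-2}e^{\Gamma\kappa}$. By Lemma \ref{BMl}, $e^{\Gamma\kappa}$ is integrable on $B$, and for each $p<\infty$ it lies in $L^p$ near $0$. By H\"older's inequality, $|z|^\epsilon e^{r\varphi}\in L^1(B)$ for every $\epsilon>0$. This is condition (b) of Proposition \ref{crit} with $\alpha=\pi\epsilon\delta_0$.
\end{proof}

\end{document}
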